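# The Riemann–Hilbert classification of breathers of the focusing Kundu–Eckhaus equation with nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of the focusing Kundu–Eckhaus equation that are periodic in time, in a frame moving with any constant velocity, and tend to a nonzero plane wave as $x\to+\infty$. No rate of convergence and no spectral hypothesis is imposed. Starting from the monodromy matrix of the Lax pair, we show that each such breather solves a Riemann–Hilbert problem with no jump and with simple poles on an explicit sequence. Solving this problem extends the $N$-soliton formula to $N\le\infty$, and gives a bijection between breathers and sequences of norming constants with an explicit growth bound. A breather on the whole line is bounded if and only if $N$ is finite. As an application, the Kuznetsov–Ma breather is characterized by its period and mass.

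**Keywords:** focusing Kundu–Eckhaus equation; nonzero boundary conditions; Riemann–Hilbert problem; breather; infinite-soliton solution.

## 1 Introduction

The focusing nonlinear Schrödinger (NLS) equation governs wave envelopes in optical fibers, deep water and Bose–Einstein condensates. At high intensity, quintic and self-frequency-shift terms also matter. An integrable model containing both is the focusing Kundu–Eckhaus (KE) equation [1]
$$
iu_t+u_{xx}+2|u|^2u+4\beta^2|u|^4u-4i\beta(|u|^2)_xu=0,\qquad \beta\in\mathbb R, \tag{1}
$$
which is the NLS equation when $\beta=0$. We impose the nonzero boundary condition
$$
\lim_{x\to+\infty}u(x,t)=u_+e^{i\omega t},\qquad |u_+|=q_0>0,\quad \omega=2q_0^2+4\beta^2q_0^4, \tag{2}
$$
uniformly for bounded $t$. A background with nonzero wave number reduces to (2) by a Galilean transformation.

Following the NLS theory of Biondini and Kovačič [2], Wen and Fan [3] set up a Riemann–Hilbert problem for (1) with nonzero limits at both ends. They derived an $N$-soliton formula, assuming that the reflection coefficient vanishes and that the discrete spectrum is finite and simple. Double poles were treated in [4, 5]. For the NLS equation on a nonzero background, later results cover poles of arbitrary order and rogue waves [6, 7], continuum limits of $N$-solitons [8], and global well-posedness [9].

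The best known solitons on a background are the Kuznetsov–Ma and Tajiri–Watanabe breathers [10–12], which are periodic in a suitable frame. Their bound states were studied in [13]. These constructions do not say whether other breathers exist. Alejo and Corcho [14] obtained nonexistence criteria for exponentially localized NLS breathers from virial identities, and Conte [15] classified the solutions of a particular ansatz. We know of no complete classification, even for $\beta=0$. The scattering transform of [2, 3] cannot be applied directly, since (2) does not guarantee that Jost solutions exist.

Here we give the complete classification. Fix $v\in\mathbb R$, $T>0$ and $a\in[-\infty,\infty)$, and put $\mathcal O_a=\{(x,t):x-vt>a\}$. A *breather* on $\mathcal O_a$ is a classical solution of (1), with $u,u_x,u_{xx},u_t$ continuous, that satisfies (2) and
$$
u(x+vT,t+T)=e^{i\alpha}u(x,t) \tag{3}
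$$
for some real $\alpha$. The period $T$ need not be minimal. We prove three theorems.

- The $N$-soliton formula extends to $N\le\infty$, in a form that is nonsingular and contains no quadrature (Theorem 1).
- This formula gives every breather exactly once. The poles are simple, and they are nonreal roots of
$$
(k^2+q_0^2)(2k+c)^2=(n\pi/T)^2,\qquad c=v+4\beta q_0^2,\quad n=1,2,\dots \tag{4}
$$
The possible norming constants are described by a necessary and sufficient condition (Theorem 2).
- A breather on $\mathbb R^2$ is bounded exactly when $N$ is finite (Theorem 3).

Thus for bounded breathers all the hypotheses behind the formula of [3] become conclusions, including the boundary condition at $-\infty$.

Several of our tools come from earlier work. The monodromy matrix of the time part of the NLS Lax pair was studied by Lenells and Fokas [16] and by Lenells and Quirchmayr [17]. Lenells [18] constructed exact defocusing solutions on the half-line from periodic boundary values. Dividing out double zeros of a discriminant is a device from the theory of Hill's equation [19], and Theorem 2 is analogous to Gasymov's description of a class of complex periodic potentials [20]. Infinite-soliton solutions on a zero background appear in [21, 22]. The inverse problem uses the dressing method [23] and a vanishing lemma of the kind proved in [24].

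Section 2 removes the gauge and studies the limit $x\to+\infty$. Sections 3 and 4 treat the monodromy matrix and the discrete spectrum. Section 5 constructs the Jost solutions, and Section 6 solves the Riemann–Hilbert problem. The three theorems are proved in Section 7, and Section 8 concludes.

## 2 Spectral Analysis

From now on the independent variables are $y=x+4\beta q_0^2t$ and $t$, so that $x-vt=y-ct$. Equation (1) implies $(|u|^2)_t+2J_y=0$, where
$$
J=\operatorname{Im}(\bar uu_y)-2\beta|u|^2(|u|^2-q_0^2).
$$
Hence there is a real function $\chi$, unique up to a constant, with
$$
\chi_y=2\beta(|u|^2-q_0^2),\qquad \chi_t=-4\beta J. \tag{5}
$$
Kundu's gauge transformation $u=e^{i\omega t+i\chi}q$ gives $J=\operatorname{Im}(\bar qq_y)$ and turns (1) into
$$
iq_t+q_{yy}+2(|q|^2-q_0^2)q=0. \tag{6}
$$
Conversely, every solution of (6) yields a solution of (1) in this way.

Equation (6) is the compatibility condition of
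$$
\Phi_y=U\Phi,\qquad \Phi_t=V\Phi,\qquad U=-ik\sigma_3+Q,\quad V=2kU+W, \tag{7}
$$
where $\sigma_1,\sigma_3$ denote Pauli matrices and
$$
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad W=i(|q|^2-q_0^2)\sigma_3+i\sigma_3Q_y .
$$
The matrices $Q$ and $W$ are anti-Hermitian. So the Hermitian parts of $U$ and $V$ vanish for real $k$, and in general are bounded in terms of $k$ and $|q|$ alone. Both $U$ and $V$ have the symmetry
$$
X(\bar k)=\epsilon\,\overline{X(k)}\,\epsilon^{-1},\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{8}
$$

Let $U_0,Q_0$ be the matrices for $q\equiv q_0$. On $\Pi=\mathbb C\setminus(\mathbb R\cup i[-q_0,q_0])$ define
$$
\lambda=\sqrt{k^2+q_0^2},\quad \operatorname{Im}\lambda>0,\qquad z=k+\lambda,\qquad \theta=\lambda(y+2kt).
$$
Then $2k=z-q_0^2/z$ and $2\lambda=z+q_0^2/z$. For $q\equiv q_0$, system (7) has the solutions
$$
\phi_1=\frac{z}{2\lambda}\begin{pmatrix}1\\-iq_0/z\end{pmatrix}e^{-i\theta},\qquad
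\phi_2=\xi e^{i\theta},\quad \xi=\begin{pmatrix}-iq_0/z\\1\end{pmatrix},
$$
with $\det(\phi_1,\phi_2)=1$. Under $k\mapsto\bar k$ we have $\lambda\mapsto-\bar\lambda$ and $z\mapsto-q_0^2/\bar z$, and
$$
\epsilon\overline{\phi_2(k)}=\frac{-iq_0}{\bar z}\,\phi_2(\bar k),\qquad
\epsilon\overline{\phi_1(k)}=\frac{\bar z}{-iq_0}\,\phi_1(\bar k). \tag{9}
$$

Until the end of Section 5, $u$ is a breather on $\mathcal O_a$. By (2) and (3), $|q|$ is bounded on $\mathcal O_{a'}$ for each $a'>a$. We do not yet know that $q$ has a limit, because $\chi$ might diverge.

**Proposition 1.**

(i) As $y\to+\infty$, $q(y+s,t)-q(y,0)\to0$ uniformly for bounded $s,t$. Moreover $q(y+cT,t+T)=q(y,t)$.

(ii) Let $y_m\to+\infty$ and $q(y_m,0)\to q_*$, and let $U_*,Q_*$ correspond to $q\equiv q_*$. For fixed $k$ and any fundamental solution $\Phi$ of (7),
$$
\Phi_m(s,t):=\Phi(y_m+s,t)\Phi(y_m,0)^{-1}\longrightarrow e^{(s+2kt)U_*}
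$$
locally uniformly in $(s,t)$.

*Proof.* (i) Condition (2) gives $|q|\to q_0$ and $\chi_y\to0$. Hence $q(y+s,t)-q(y,t)\to0$ uniformly for bounded $s,t$. Let $\varrho$ be a test function with integral one. By (6),
$$
\partial_t\!\int q(y+s,t)\varrho\,ds=i\!\int[q(y+s,t)-q(y,t)]\varrho''\,ds+2i\!\int\big[(|q|^2-q_0^2)q\big](y+s,t)\,\varrho\,ds\to0 .
$$
This proves the first claim. By (3), the derivatives (5) are invariant under the shift $(cT,T)$. So the shift multiplies $q$ by a constant, and the first claim forces this constant to be $1$.

(ii) The bound on the Hermitian parts shows that $\Phi_m$ is locally bounded, uniformly in $m$. The same then holds for $\partial_s\Phi_m=U\Phi_m$. With coefficients evaluated at $(y_m+s,t)$, the time equation reads
$$
\partial_t\Phi_m=\big[2kU+i(|q|^2-q_0^2)\sigma_3-i\sigma_3(Q-Q_*)U\big]\Phi_m+i\sigma_3\,\partial_s\big[(Q-Q_*)\Phi_m\big].
$$
Thus each fixed mollification of $\Phi_m$ in $s$ is locally Lipschitz in $t$, uniformly in $m$, and the family is equicontinuous. Every limit point solves $\Phi_s=U_*\Phi$ and $\Phi_t=2kU_*\Phi$ in distributions, and equals $I$ at the origin. ∎

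## 3 Monodromy Matrix and Asymptotics

Define
$$
Z(y,t,k)=\Phi(y+cT,t+T,k)\,\Phi(y,t,k)^{-1},\qquad \Theta(k)=T\lambda\,(2k+c).
$$
The matrix $Z$ is entire in $k$, has determinant one, satisfies (8), and is unitary for real $k$. Since $q$ is periodic,
$$
Z_y=[U,Z],\qquad Z_t=[V,Z]. \tag{10}
$$
Expressions that are even in $\lambda$, such as $\cos\Theta$ and $|\operatorname{Im}\Theta|$, are defined for all $k\in\mathbb C$.

**Proposition 2.**

(i) $\operatorname{tr}Z=2\cos\Theta$.

(ii) For fixed $k$, $Z$ is bounded on every $\mathcal O_{a'}$ on which $q$ is bounded.

(iii) $\|Z\|=O(e^{|\operatorname{Im}\Theta|})$ as $k\to\infty$, locally uniformly in $(y,t)$.

*Proof.* By (10) the trace does not depend on $(y,t)$. Along a sequence as in Proposition 1,
$$
Z(y_m,t,k)\to e^{T(2k+c)U_*}=\cos\Theta\,I+\frac{\sin\Theta}{\lambda}\,U_*, \tag{11}
$$
which gives (i).

The matrix $Z$ is the transfer matrix of $\Phi'=((2k+c)U+W)\Phi$ along the segment $(y+cs,t+s)$, $0\le s\le T$. The bound on the Hermitian parts gives (ii).

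For (iii), put $G=I-\frac{i}{2k}\sigma_3Q$. Then $G^{-1}UG=-ik\sigma_3+O(1/k)$ and $G'=O(1/k)$. Hence $G^{-1}\Phi$ solves a system with coefficient $-ik(2k+c)\sigma_3+O(1)$. Now apply Gronwall's inequality and use $\pm\Theta=Tk(2k+c)+O(1)$. ∎

## 4 Discrete Spectrum and Residues

Let $P(k)=(k^2+q_0^2)(2k+c)^2$, and consider the entire function
$$
S(k)=\frac{\sin\Theta}{\lambda}=T(2k+c)\prod_{n\ge1}\Big(1-\frac{T^2P(k)}{n^2\pi^2}\Big).
$$
Let $\mathcal N$ be the set of $n\ge1$ for which (4) has a nonreal root.

**Proposition 3.** For $n\in\mathcal N$, equation (4) has exactly one root $k_n$ in the upper half-plane. It is simple and lies in $\Pi$, and
$$
k_n\sim\lambda(k_n)\sim i\sqrt{n\pi/(2T)},\qquad n\to\infty. \tag{12}
$$
If $|c|<4\sqrt2\,q_0$, then $\mathcal N$ contains every $n\ge1$. Otherwise it omits exactly those $n$ for which $(n\pi/T)^2$ lies in the closed interval with endpoints $P\big((-c\pm\sqrt{c^2-32q_0^2}\,)/8\big)$.

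*Proof.* The quartic (4) has a real root on each side of $-c/2$. So it has at most one pair of nonreal roots, and these are simple. On $i[-q_0,q_0]$ the number $\lambda$ is real, so a root there would have to be real. Formula (12) follows from $P\sim4k^4$. The description of $\mathcal N$ follows by counting real roots, using $P'=2(2k+c)(4k^2+ck+2q_0^2)$. ∎

Put $k_{-n}=\bar k_n$. The indices $j,l$ range over $\mathcal N\cup(-\mathcal N)$, and $\lambda_j,z_j,\theta_j$ denote values at $k_j$.

Since $\sum(1+|k_j|)^{-3}<\infty$, the set
$$
\mathcal G=\{k:\ |k-k_j|\ge(1+|k_j|)^{-3}\text{ for all }j\}
$$
contains arbitrarily large circles about the origin, and the components of its complement have uniformly bounded diameter. Call a sequence $(A_j)$ *rapidly decreasing* if $\sum(1+|k_j|)^m\|A_j\|<\infty$ for all $m$. On $\mathcal G$ we have $|k|/|k-k_j|\le1+(1+|k_j|)^4$. Hence, for such a sequence and any $r\ge0$,
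$$
\sum_j\frac{A_j}{k-k_j}=\sum_{m=1}^{r}\frac1{k^m}\sum_jk_j^{m-1}A_j+O(k^{-r-1}),\qquad k\to\infty\text{ in }\mathcal G. \tag{13}
$$

Now define the traceless meromorphic matrix
$$
H=\frac{Z-\cos\Theta\,I}{S(k)}.
$$
It satisfies (8) and (10), and $H^2=-\lambda^2I$ by the Cayley–Hamilton theorem. For real $k$, unitarity gives $\|Z-\cos\Theta\,I\|=|\sin\Theta|$, so $\|H\|=|\lambda|$. The real singularities of $H$ are therefore removable. Its only possible poles are simple ones at the points $k_j$. We denote the residues by $R_j(y,t)$.

**Proposition 4.** For each compact $B\subset\mathcal O_a$ there is $\delta>0$ such that
$$
\|R_j(y+s,t)\|=O\big(e^{-\delta(|k_j|+s)}\big)
$$
uniformly in $j$, $(y,t)\in B$ and $s\ge0$.

*Proof.* By symmetry we may take $j=n>0$. We have $R_n=(Z-\cos\Theta\,I)/S'$ at $k_n$, where $\Theta(k_n)$ is real and $|S'(k_n)|\to4T$. By Proposition 2, $\sup_n\|R_n\|$ is locally bounded, and each $R_n$ is bounded on $\mathcal O_{a'}$ for $a'>a$.

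The identity $H^2=-\lambda^2I$ gives $R_n^2=0$. So $R_n=\varphi\varphi^{\mathsf T}\epsilon$ at one point, for some vector $\varphi$. By (10) this holds everywhere if $\varphi$ is continued as a solution of (7) at $k_n$. Put $E=|\varphi|^2=\|R_n\|$ and $\eta=\operatorname{Im}k_n$. Wherever $|q|\le A$, differentiation gives
$$
E_{yy}=4\eta^2E+8\eta\operatorname{Re}(q\bar\varphi_1\varphi_2)\ge4\eta(\eta-A)E. \tag{14}
$$

Choose $d>0$ and $a'>a$ with $B-(d,0)\subset\mathcal O_{a'}$, and let $A$ bound $|q|$ on $\mathcal O_{a'}$. If $\eta>A$, the maximum principle for the bounded function $E$ gives
$$
E(y+s,t)\le E(y-d,t)\,e^{-2(\eta-A)(s+d)}.
$$
By (12), this proves the claim for all but finitely many $n$.

Fix one of the remaining $n$. The matrices $U_*(k_n)$ with $|q_*|=q_0$ are unitarily equivalent, and their eigenvalues $\pm i\lambda_n$ have nonzero real parts. So there is $L>0$ with $|e^{LU_*}p|+|e^{-LU_*}p|\ge5|p|$ for all vectors $p$. By Proposition 1(ii), $f(y)=|\varphi(y,t)|$ satisfies
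$$
f(y+L)+f(y-L)\ge4f(y)
$$
for all large $y$, uniformly for bounded $t$. The sequence $f_m=f(y+mL)$ is then convex and bounded, hence nonincreasing. Therefore $4f_m\le2f_{m-1}$, which gives exponential decay. ∎

**Proposition 5.** We have
$$
H=U+\Sigma,\qquad \Sigma=\sum_j\frac{R_j}{k-k_j},\qquad Q_y=-i\Big[\sigma_3,\sum_jR_j\Big]. \tag{15}
$$

*Proof.* The function $H-\Sigma$ is entire. Consider the curves $|\Theta|=(m+\frac12)\pi$, on which $|k|\sim\sqrt{m\pi/(2T)}$. On them $e^{|\operatorname{Im}\Theta|}/|\sin\Theta|$ is uniformly bounded, so $H=O(k)$ by Proposition 2(iii).

For large $m$ these curves lie in $\mathcal G$, because $|\Theta|=|j|\pi+O(|k_j|^{-2})$ on the disc removed around $k_j$. So $\Sigma=O(1/k)$ on them. The maximum principle and Liouville's theorem give $H-\Sigma=kH_1+H_0$, with $H_0,H_1$ traceless and $C^1$ in $(y,t)$.

Letting $k\to+\infty$ in $H^2=-\lambda^2I$, we find
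$$
H_1^2=-I,\qquad H_1H_0+H_0H_1=0.
$$
Next, $\partial_yR_j=[U(k_j),R_j]$ and $U(k_j)=U(k)+i(k-k_j)\sigma_3$. Hence $H_y=[U,H]$ becomes
$$
(kH_1+H_0)_y=[U,kH_1+H_0]-i\Big[\sigma_3,\sum_jR_j\Big]. \tag{16}
$$
The coefficient of $k^2$ shows that $H_1$ is diagonal. Thus $H_1=-i\varsigma\sigma_3$ with a constant sign $\varsigma$, and $H_0$ is off-diagonal. The coefficient of $k$ then gives $H_0=\varsigma Q$.

Fix $k$ with $S(k)\neq0$ and let $y\to+\infty$. Then $\Sigma\to0$ by Proposition 4, and $H-U\to0$ by (11). So $\varsigma=1$. The constant term of (16) is the last identity in (15). ∎

By Propositions 4 and 5, $q_y$ decays exponentially as $y\to+\infty$, uniformly for bounded $t$. So $q$ converges exponentially to a limit, which is independent of $t$ by Proposition 1. We fix the constant in $\chi$ so that this limit is $q_0$.

## 5 Jost Solutions

**Proposition 6.** There is a matrix $M(y,t,k)$, analytic in $\mathbb C\setminus\{k_j\}$, with determinant one and the symmetry (8), such that
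$$
M_y=UM-MU_0,\qquad M_t=VM-2kMU_0,\qquad H=MU_0M^{-1}. \tag{17}
$$
Moreover $M\to I$ as $y\to+\infty$, and $M=I+O(1/k)$ as $k\to\infty$ in $\mathcal G$.

*Proof.* Define $M$ by the Volterra equation
$$
M(y,t,k)=I+\int_y^\infty\Sigma(s,t,k)M(s,t,k)\,ds .
$$
Its Neumann series gives $\|M-I\|\le\exp\big(\int_y^\infty\|\Sigma\|ds\big)-1$. Analyticity and the two limits follow from Proposition 4 and (13). The determinant and the symmetry follow because $\Sigma$ is traceless and satisfies (8).

Let $\Phi$ be a fundamental solution of (7). The matrix $H_\circ=\Phi^{-1}H\Phi$ is constant, and $\hat M=\Phi e^{-(y+2kt)H_\circ}$ satisfies
$$
\hat M_y=(U-H)\hat M=-\Sigma\hat M,\qquad \hat M_t=(V-2kH)\hat M=(W-2k\Sigma)\hat M .
$$
The first equation gives $\hat M=M\hat M_\infty(t)$, where $\hat M_\infty=\lim_{y\to\infty}\hat M$. Since $W-2k\Sigma\to0$, the second shows that $\hat M_\infty$ is constant. So $M$ satisfies both equations, and $M^{-1}HM$ is constant. Its limit as $y\to+\infty$ is $U_0$, and (17) follows. ∎

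For $k\in\Pi\setminus\{k_j\}$, the Jost solutions of (7) are $\psi_1=M\phi_1$ and $\psi_2=M\phi_2$.

**Proposition 7.** There are constants $C_j$ such that
$$
\psi_2\quad\text{and}\quad\psi_1+\frac{C_j}{k-k_j}\,\psi_2\quad\text{are analytic at }k_j. \tag{18}
$$
They satisfy $C_{-n}=-q_0^2\bar C_n/\bar z_n^2$ and, with $\log0=-\infty$,
$$
\limsup_{n\to\infty}\frac{\log|C_n|}{2\operatorname{Im}\lambda_n}\le a. \tag{19}
$$
Also, $C_j=0$ if and only if $R_j=0$.

*Proof.* For $k\in\Pi$, the kernel of the equation
$$
\mu(y)=\xi-\int_y^\infty e^{(y-s)(U_0-i\lambda)}(Q(s)-Q_0)\mu(s)\,ds
$$
is $O(|q(s)-q_0|)$, locally uniformly in $k$. So $\mu$ is analytic in $\Pi$ and tends to $\xi$ as $y\to+\infty$. The vector $\mu e^{i\theta}$ is a nonzero solution of the $y$-equation. Its Wronskian with $\psi_2$ is constant and tends to zero, so the normalizations give $\psi_2=\mu e^{i\theta}$. Thus $\psi_2$ is analytic and nonzero throughout $\Pi$.

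Since $\det(\psi_1,\psi_2)=1$, the last identity in (17) reads
$$
H=i\lambda\,(\psi_1\psi_2^{\mathsf T}+\psi_2\psi_1^{\mathsf T})\,\epsilon .
$$
Fix $(y,t)$ and choose a vector $g(k)$, analytic near $k_j$, with $\det(g,\psi_2)=1$. Then $\psi_1=g+h\psi_2$ with a scalar $h$, and $H-2i\lambda h\,\psi_2\psi_2^{\mathsf T}\epsilon$ is analytic at $k_j$. So $h$ has at most a simple pole. Call its residue $-C_j$.

Both $\operatorname{Res}_{k_j}\psi_1=-C_j\psi_2(k_j)$ and $\psi_2(k_j)$ solve (7), so $C_j$ is independent of $(y,t)$. This proves (18), together with
$$
R_j=-2i\lambda_jC_j\,\psi_2(k_j)\psi_2(k_j)^{\mathsf T}\epsilon. \tag{20}
$$
The relation between $C_{-n}$ and $C_n$ follows from (8) and (9).

For large $n$, apply the maximum principle to $\mu-\xi=(M-I)\xi$ on the component of $\mathbb C\setminus\mathcal G$ containing $k_n$. It gives $|\mu(k_n)|\to1$. Since $\Theta(k_n)$ is real,
$$
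|e^{i\theta_n}|=e^{-(y-ct)\operatorname{Im}\lambda_n}. \tag{21}
$$
By (20) and Proposition 4, the sequence $|C_n|e^{-2(y-ct)\operatorname{Im}\lambda_n}$ is bounded whenever $y-ct>a$. This is (19). ∎

## 6 Riemann–Hilbert Problem

The inverse problem does not require periodicity. In this section and in Section 7.1, $(k_n)$ is any finite or infinite sequence of distinct points of $\Pi$ in the upper half-plane, with
$$
\sum_n(1+|k_n|)^{-3}<\infty,\qquad \inf_n\operatorname{Im}\lambda_n>0 .
$$
Given $C_n\in\mathbb C$, put $k_{-n}=\bar k_n$ and $C_{-n}=-q_0^2\bar C_n/\bar z_n^2$. Fix any square roots and set $e_j=\sqrt{C_j}\,e^{i\theta_j}$. We call the data *admissible* on $\mathcal O_a$ if $(\sup_B|e_j|)$ is rapidly decreasing for each compact $B\subset\mathcal O_a$. Finite data are admissible on $\mathbb R^2$.

We seek a $2\times2$ matrix $M(k)$ with the following properties.

- *Analyticity:* $M$ is analytic in $\mathbb C\setminus\{k_j\}$.
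- *Residue conditions:* $\psi_1=M\phi_1$ and $\psi_2=M\phi_2$ satisfy (18) for all $j$.
- *Asymptotic behavior:* $M\to I$ as $k\to\infty$ in $\mathcal G$.

For finite data this is the reflectionless problem of [2, 3], written in the $k$-plane and normalized at $+\infty$.

**Proposition 8.** Suppose a row vector $Y(k)$ satisfies the first two conditions and tends to zero as $k\to\infty$ in $\mathcal G$. Then $Y\equiv0$. Consequently a solution $M$ is unique and satisfies (8). It also has determinant one.

*Proof.* By (9) and the definition of $C_{-n}$, the row $\tilde Y(k)=\overline{Y(\bar k)}\,\epsilon^{-1}$ satisfies the same conditions as $Y$.

The determinant of two rows satisfying the first two conditions is entire. Indeed, (18) makes the matrix analytic at $k_j$ after right multiplication by a matrix of determinant one. By the maximum principle on large circles in $\mathcal G$, the determinant of $Y$ and $\tilde Y$ vanishes. On the real axis it equals $-|Y|^2$, so $Y\equiv0$.

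Uniqueness follows, and it implies (8). The same argument gives $\det M=1$. ∎

Let $F$ be the matrix with columns $f_j=\xi(k_j)e_j$, and define
$$
K_{jl}=\frac{2iq_0\,e_je_l}{z_jz_l+q_0^2}=\frac{iq_0(z_j^{-1}+z_l^{-1})}{\lambda_j+\lambda_l}\,e_je_l,\qquad
\tilde K_{jl}=-\frac{q_0^2}{z_jz_l}K_{jl}. \tag{22}
$$
Here $|\lambda_j+\lambda_l|$ is bounded below and $z_j^{-1}=O(1+|k_j|)$. So for admissible data the entries of $K$ and $\tilde K$, and of all their derivatives, are absolutely summable. Both are therefore trace class on $\ell^2$ and smooth in $(y,t)$.

**Proposition 9.** For admissible data, $I+K$ is invertible at every point of $\mathcal O_a$. The Riemann–Hilbert problem has the solution
$$
M=I+\sum_j\frac{w_jf_j^{\mathsf T}\epsilon}{k-k_j},
$$
where $w_j$ are the columns of $F(I+K)^{-1}$.

*Proof.* For a scalar row $w\in\ell^2$, put $Y_w=\sum_jw_jf_j^{\mathsf T}\epsilon/(k-k_j)$. This tends to zero at infinity in $\mathcal G$. From $2(k-k_j)=(z-z_j)(zz_j+q_0^2)/(zz_j)$ we obtain
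$$
Y_w\phi_2=-\sum_j\frac{2iq_0\,w_je_j\,e^{i\theta}}{z_jz+q_0^2},
$$
which is analytic in $\Pi$. Hence
$$
\sqrt{C_l}\,(Y_w\phi_2)(k_l)=-(wK)_l,\qquad \operatorname{Res}_{k_l}Y_w\phi_1=-\sqrt{C_l}\,w_l .
$$
So for a constant row $r$, the row $r+Y_w$ satisfies the residue conditions whenever $w(I+K)=rF$.

Take $r=0$. Proposition 8 gives $Y_w=0$, so $w_je_j=0$ for all $j$, and then $w=-wK=0$. By the Fredholm alternative, $I+K$ is invertible. Taking for $r$ the two rows of $I$ gives the solution. ∎

## 7 Soliton Solutions and Breathers of the KE Equation

### 7.1 Reconstruction formula

**Theorem 1.** Let the data be admissible on $\mathcal O_a$, and put $\tau=\det(I+K)$ and $\tilde\tau=\det(I+\tilde K)$. Then $\tau>0$, and
$$
u(x,t)=u_+e^{i\omega t}\,\frac{\tilde\tau}{\tau}\,\exp\Big(2i\beta\,\frac{\tau_x}{\tau}\Big) \tag{23}
$$
is a smooth solution of (1) on $\mathcal O_a$. It satisfies (2) at an exponential rate, and
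$$
|u|^2=q_0^2+\partial_x^2\log\tau. \tag{24}
$$

*Proof.* By (13), $M=I+M_1/k+M_2/k^2+O(k^{-3})$ in $\mathcal G$, and this expansion may be differentiated in $y$ and $t$. The constants in (18) do not depend on $(y,t)$. Hence
$$
M_yM^{-1}+MU_0M^{-1}\qquad\text{and}\qquad M_tM^{-1}+2kMU_0M^{-1}
$$
have removable singularities at the $k_j$. By Liouville's theorem they are polynomials in $k$.

The first equals $U_0+i[\sigma_3,M_1]$. By (8) this is the matrix $U$ of the potential
$$
q=q_0+2i(M_1)_{12},\qquad\text{with}\quad \bar q=q_0+2i(M_1)_{21}.
$$
The $(1,1)$ entry of $M_y=UM-MU_0$ at order $1/k$ gives
$$
2i\,\partial_y(M_1)_{11}=q(\bar q-q_0)+q_0(q-q_0)=|q|^2-q_0^2. \tag{25}
$$
Since $\operatorname{tr}M_1=0$, these identities say that $-2\partial_yM_1=W$. The second polynomial is therefore
$$
M_tM^{-1}+2k(U-M_yM^{-1})=2kU-2\partial_yM_1=V.
$$
So (7) has a fundamental solution, and $q$ solves (6).

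Let $X$ be the symmetric matrix $F(I+K)^{-1}F^{\mathsf T}$, so that $M_1=X\epsilon$. Let $F_1$ be the first row of $F$. From (22),
$$
K_y=-iF^{\mathsf T}\sigma_1F,\qquad \tilde K-K=\frac{2i}{q_0}F_1^{\mathsf T}F_1 .
$$
Jacobi's formula and the rank-one determinant formula give
$$
\frac{\tau_y}{\tau}=-2iX_{12}=2i(M_1)_{11},\qquad \frac{\tilde\tau}{\tau}=1+\frac{2i}{q_0}X_{11}=\frac q{q_0}.
$$
Together with (25), this gives $(\tau_y/\tau)_y=|q|^2-q_0^2$.

As $y\to+\infty$, the operators $K,\tilde K$ and their derivatives tend to zero exponentially in trace norm. Since $\tau\ne0$, two integrations from $+\infty$ show that $\tau>0$.

Finally, $\chi=2\beta\tau_y/\tau+\arg u_+$ satisfies the first equation of (5). By conservation of mass, $\chi_t+4\beta\operatorname{Im}(\bar qq_y)$ is independent of $y$, and it vanishes at $+\infty$. So the second equation holds too, and (23) solves (1). ∎

### 7.2 Classification of breathers

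From now on $k_n$, $n\in\mathcal N$, are again the roots of (4).

**Theorem 2.** For every $u_+\neq0$, $\beta,v\in\mathbb R$, $T>0$ and $a\in[-\infty,\infty)$, formula (23) is a bijection from the complex sequences $(C_n)_{n\in\mathcal N}$ satisfying (19) onto the breathers on $\mathcal O_a$.

*Proof.* By (12) and (21), condition (19) makes the data admissible on $\mathcal O_a$. The shift $(cT,T)$ multiplies $e_j$ by $e^{i\Theta(k_j)}=\pm1$, which leaves $\tau$ and $\tilde\tau$ unchanged. So (23) is a breather.

Conversely, let $u$ be a breather. By Propositions 6 and 7, its matrix $M$ solves the Riemann–Hilbert problem with data satisfying (19). By Proposition 8 it is the matrix of Proposition 9. The first equation of (17) then shows that $q$ is the potential constructed in Theorem 1. Equations (5) determine $\chi$ up to a constant, which is fixed by (2). So $u$ is given by (23).

For injectivity, suppose two sequences give the same $u$. They then give the same $\chi$ and $q$. For real $k$, their matrices $M$ and $M'$ satisfy $M^{-1}M'=e^{yU_0}De^{-yU_0}$ with $D$ independent of $y$. Here $e^{yU_0}$ is unitary, and both $M$ and $M'$ tend to $I$ as $y\to+\infty$. So $D=I$, and $M=M'$ by analytic continuation.

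The two vectors in (18) have determinant one, so $\psi_2(k_j)\ne0$. Hence $M$ determines $C_j$. ∎

In particular, let $a_*$ be the upper limit in (19). Then $\mathcal O_{a_*}$ is the largest of the regions $\mathcal O_a$ to which the solution extends as a breather.

**Theorem 3.** Let $u$ be a breather on $\mathbb R^2$, and let $\mathcal I=\{n\in\mathcal N:C_n\neq0\}$. The following are equivalent.

(i) $u$ is bounded.

(ii) $\mathcal I$ is finite, so that $u$ is an $N$-soliton solution with simple poles and $N=|\mathcal I|$.

(iii) For some constant $u_-$, $u\to u_-e^{i\omega t}$ as $x\to-\infty$, uniformly for bounded $t$.

In this case $\operatorname{Im}k_n<\sup|u|$ for all $n\in\mathcal I$, and the convergence in (iii) is exponential. The mass and the limit are
$$
\mathfrak m:=\int_{\mathbb R}(|u|^2-q_0^2)\,dx=4\sum_{n\in\mathcal I}\operatorname{Im}\lambda_n,\qquad
u_-=u_+e^{-2i\beta\mathfrak m}\prod_{n\in\mathcal I}\Big(\frac{\bar z_n}{z_n}\Big)^2. \tag{26}
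$$

*Proof.* Assume (i). Put $A=\sup|u|$ and suppose $\operatorname{Im}k_n\ge A$. The function $y\mapsto\|R_n(y,t)\|$ is bounded on $\mathbb R$ by Proposition 2(ii), and convex by (14). So it is constant, and it vanishes by Proposition 4. Thus $C_n=0$. By (12), only finitely many $n$ remain, which proves (ii).

Assume (ii), and discard the indices with $C_j=0$. Expand $\tau$ and $\tilde\tau$ in principal minors. The minor on an index set $\mathcal L$ is a constant times $\prod_{j\in\mathcal L}e_j^2$. For the full set this constant is nonzero, because $\det\big(1/(z_jz_l+q_0^2)\big)$ is a Cauchy determinant with distinct $z_j$. This term dominates exponentially as $y\to-\infty$. Therefore
$$
\frac{\tau_y}\tau\to2i\sum_j\lambda_j=-4\sum_{n\in\mathcal I}\operatorname{Im}\lambda_n,\qquad
\frac{\tilde\tau}\tau\to\prod_j\frac{-q_0^2}{z_j^2}=\prod_{n\in\mathcal I}\Big(\frac{\bar z_n}{z_n}\Big)^2 .
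$$
With (23) and (24), this gives (iii) and (26).

Finally, (iii) and (2) make $u$ bounded for $0\le t\le T$, and (3) then gives (i). ∎

So no periodic front joins the plane wave (2) to a background of different amplitude, or to a bounded wave train of nonconstant modulus.

Boundedness is not automatic. The sequence $C_n=e^{-n}$ satisfies (19) with $a=-\infty$. It gives a smooth breather on $\mathbb R^2$ with infinitely many solitons, which is unbounded by Theorem 3.

### 7.3 One-soliton solutions

Let $\mathcal I=\{n\}$, and put
$$
g=\frac{2iq_0C_ne^{2i\theta_n}}{z_n^2+q_0^2},\qquad b^2=1+\frac{|z_n^2+q_0^2|^2}{4q_0^2(\operatorname{Im}z_n)^2}.
$$
The $2\times2$ determinants in (23) are
$$
\tau=1+g+\bar g+b^2|g|^2,\qquad
\tilde\tau=1-\frac{q_0^2}{z_n^2}\,g-\frac{\bar z_n^2}{q_0^2}\,\bar g+\frac{\bar z_n^2}{z_n^2}\,b^2|g|^2 .
$$
This is the KE form of the Tajiri–Watanabe breather.

Now take $v=-4\beta q_0^2$, so that $c=0$. Then
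$$
k_n=iq_0\cosh s_n,\qquad \lambda_n=iq_0\sinh s_n,\qquad \sinh2s_n=\frac{n\pi}{q_0^2T},\qquad b=\cosh s_n .
$$
Write $bg=e^{-\nu-i\vartheta}$, where
$$
\nu=2q_0\sinh s_n\,(x+4\beta q_0^2t-x_0),\qquad \vartheta=2\pi n(t-t_0)/T .
$$
Formula (23) becomes the Kuznetsov–Ma breather of the KE equation:
$$
u=u_+e^{i\omega t}\,\frac{b\cosh\nu+\cosh(2s_n+i\vartheta)}{b\cosh\nu+\cos\vartheta}\,
\exp\Big(-4i\beta q_0\sinh s_n\,\frac{be^{-\nu}+\cos\vartheta}{b\cosh\nu+\cos\vartheta}\Big). \tag{27}
$$

**Corollary.** Let $u$ be a bounded breather on $\mathbb R^2$ with velocity $-4\beta q_0^2$ and period $T$, other than the plane wave. Then $\mathfrak m\ge4q_0\sinh s_1$. If $\mathfrak m<4q_0\sinh s_2$, then $u$ is (27) with $n=1$, for some real $x_0,t_0$.

*Proof.* By (26), $\mathfrak m=4q_0\sum_{n\in\mathcal I}\sinh s_n$ with $\mathcal I$ nonempty, and $s_n$ is positive and increasing in $n$. ∎

## 8 Conclusion

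For every velocity and period, the Riemann–Hilbert method produces all breathers of the focusing KE equation on a nonzero background. Periodicity and a boundary condition at one end force exponential convergence, absence of radiation, and simple poles at the roots of (4). The bounded breathers on the line are the $N$-soliton solutions on this set, with one nonzero complex parameter for each soliton. All other breathers are infinite-soliton solutions given by the same formula. Setting $\beta=0$ gives the corresponding classification for the focusing NLS equation.

The proof depends on the monodromy matrix, so it does not cover solutions that are only quasi-periodic in time.
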